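\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\DeclareMathOperator{\divv}{div}
\newcommand{\e}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\st}{s^{\rm tot}}
\newcommand{\ov}{\overline}
\newcommand{\head}[1]{\par\vspace{0.2cm}{\bf #1}}
\allowdisplaybreaks

\begin{document}

\title[Nearly incompressible liquids and mixtures]{Nearly incompressible liquids and mixtures--The Boussinesq limit at finite temperature contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper derives Boussinesq equations for liquids and liquid mixtures from the compressible balances of mass, momentum and entropy, with variations of temperature and composition of order one. The small parameter is the compressibility of the material. Thermal expansion and excess volume vanish with it, at any rate compatible with M\"uller's inequality and with an asymptotically constant density. There are two results.

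(i) If the squared thermal expansion is small compared to the compressibility, weak solutions with large ill-prepared data converge, globally in time and up to a subsequence, to a weak solution of a Boussinesq system with viscous and adiabatic heating. Its buoyancy is a general nonlinear function of temperature and composition.

(ii) If the two quantities are comparable, a nonlocal term appears. We prove convergence for well-prepared data on the lifespan of a classical solution, and global convergence if the bulk viscosity diverges, however slowly.

For one component the approximating solutions exist, and we obtain an unconditional derivation of the Boussinesq system with positive dissipation number. For mixtures the results apply to every family of weak solutions.
\end{abstract}

\maketitle

\section{Introduction}

Liquids are hard to compress. They convect nevertheless, because their volume responds to temperature and composition. Thermodynamics does not allow these two properties to be prescribed independently: the specific volume $\upsilon(T,p)$ of a stable fluid obeys
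\begin{align}\label{mueller}
(\partial_T\upsilon)^2\leq-\frac{c_p}{T}\,\partial_p\upsilon\,.
\end{align}
Zero compressibility therefore excludes thermal expansion. This is the \emph{M\"uller paradox} \cite{mueller,GMR}. Bothe, Dreyer and Druet \cite{BDD} proved that a globally stable incompressible mixture has no nonlinear excess volume either. Both conclusions seem to contradict the Boussinesq approximation. Following \cite{BD}, Section 4 of \cite{BDD} proposes to resolve the conflict on the level of the PDEs, by letting expansion and compressibility tend to zero together. The argument given there is a formal expansion.

In the present paper we prove limit theorems of this kind. The simplest system that we obtain is
\begin{align}\begin{split}\label{EB}
&\divv v=0\,,\qquad\partial_tv+v\cdot\nabla v+\nabla\pi=\divv S-T\,\nabla\Phi\,,\\
&c_\upsilon\,(\partial_tT+v\cdot\nabla T)-\divv(\kappa(T)\nabla T)=S:\nabla v+T\,v\cdot\nabla\Phi\,,
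\end{split}\end{align}
where $S=2\eta(T)(\nabla v)_{\rm sym}$, $\Phi$ is the potential of gravity and $T$ is the absolute temperature. This is the Boussinesq system with dissipative heating. It was derived formally in \cite{RRS,KRT}, and its weak solutions are studied in \cite{ABL}. Models with a nonlinear equation of state and salinity are used in oceanography \cite{young}. To our knowledge, none of these systems has been derived rigorously from the compressible equations.

The known results concern other regimes. Feireisl and Novotn\'y \cite{FN} obtained the Oberbeck--Boussinesq system from global weak solutions, and \cite{BFO,FF} treat walls of prescribed temperature. In these works the material is fixed and the temperature differs from a constant by the order of the Mach number. The limit then has constant coefficients, a linearized equation of state and no viscous heating. Large temperature variations are allowed in \cite{alazard,sun,GJJO}. These results concern smooth solutions on a short time interval, and the limit density varies at order one, as in a gas. Closest to our viewpoint is the constitutive limit of Kagei and R\r{u}\v{z}i\v{c}ka \cite{KR}. It yields the system without heating terms, under the \emph{assumption} that velocity, temperature and pressure are uniformly bounded in $H^1\cap L^\infty$ of space-time. For isothermal ideal mixtures, Druet \cite{druet} proved convergence towards smooth solutions of an incompressible model.

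Here all bounds follow from the conservation of energy and the second law. The main difficulty is that the thermal pressure is unbounded in the limit and depends nonlinearly on a temperature which is not close to any given profile. At the borderline of \eqref{mueller} it even makes the acoustic equations nonlinear at leading order.

\section{Thermodynamics of a nearly incompressible mixture}\label{model}

{\bf Variables.} The fluid has $N\geq1$ constituents with molar masses $M_i>0$. It fills a bounded Lipschitz domain $\Omega\subset\R^3$. We put $Q=]0,t_*[\times\Omega$ with arbitrary $t_*<\infty$. The unknowns are the mass density $\vr$, the velocity $v$, the temperature $T$ and the mass fractions $y\in\Sigma:=\{y\in[0,1]^N:\sum_iy_i=1\}$. We write $L^pL^q$ for $L^p(0,t_*;L^q(\Omega))$ and $\langle\cdot\rangle$ for the mean over $\Omega$. The symbols $\lesssim$ and $\approx$ denote bounds with constants independent of $\e$.

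\head{Equations of balance.} In dimensionless form,
\begin{align}\begin{split}\label{bal}
&\partial_t(\vr y_i)+\divv(\vr y_iv+J_i)=0\,,\\
&\partial_t(\vr v)+\divv(\vr v\otimes v)+\nabla p=\divv S+\alpha^{-1}\vr\,\nabla\Phi\,,\\
&\partial_t(\vr\st)+\divv(\vr\st v+j)=\xi\,,
\end{split}\end{align}
where $0\leq\Phi\in C^1(\ov\Omega)$. On $\partial\Omega$ the velocity and the normal fluxes of heat and matter vanish.

\head{The free energy.} Let $\gamma\geq5/3$, $R\geq0$, $c_\upsilon>0$ and $H(\vr)=\vr^\gamma/(\gamma(\gamma-1))$. The specific free energy is
\begin{align}\begin{split}\label{psi}
\psi^\e&=\frac{H(\vr)}{\e^2\vr}+RT\ln\vr-\frac{\sigma T^4}{3\vr}+\Psi^\e(T,y,z)\,,\qquad z:=\frac{\vr-1}{\lambda}\,,\\
\Psi^\e&=-c_\upsilon T\ln T+T\sum_{i=1}^N\frac{y_i}{M_i}\ln y_i+T\,g^\e(T,y,z)\,.
\end{split}\end{align}
The first term is the stiff elastic energy of the liquid. The next two are needed only for the existence theory; they may be absent and leave no trace in the limit. The function $g^\e$ carries thermal expansion, excess volume and all other non-ideal effects. With $s^\e=-\partial_T\Psi^\e$ and $u^\e=\Psi^\e+Ts^\e$ we have
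\begin{align*}
p=\frac{\vr^\gamma}{\gamma\e^2}+R\vr T+\frac{\sigma}{3}T^4+\frac{\vr^2}{\lambda}\,\partial_z\Psi^\e\,,\qquad
\vr\st=\vr s^\e-R\vr\ln\vr+\frac43\sigma T^3\,.
\end{align*}
We define normalized activities $a=a^\e(T,y,z)\in\Sigma$ by
\begin{align*}
a_i=y_i\exp\big(1+M_i(\partial_{y_i}g^\e-c)\big)\,,
\end{align*}
where $c\in\R$ is fixed by $\sum_ia_i=1$. Then $\partial_{y_i}\Psi^\e=T(q_i+c)$ with $q_i:=\ln a_i/M_i$. Thus $Tq_i$ is the $i^{\rm th}$ chemical potential, up to a term common to all species.

\head{The fluxes.} Let $\D v$ be the traceless symmetric gradient and $X_i:=2\nabla\sqrt{a_i}/M_i=\sqrt{a_i}\,\nabla q_i$. We set
\begin{align*}
&S=S^\circ+\zeta\,\eta(T)\divv v\,\boldsymbol 1\,,\qquad S^\circ=2\eta(T)\,\D v\,,\qquad J_i=-\sqrt{a_i}\,(A^\e X)_i\,,\\
&j=-\frac{\kappa(T)\nabla T}{T}-\sum_{i=1}^Nq_iJ_i\,,\qquad
\xi=\frac{S:\nabla v}{T}+\frac{\kappa(T)|\nabla T|^2}{T^2}+X\cdot A^\e X\,.
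\end{align*}
This is the Fick--Onsager law with mobilities $\sqrt{a_ia_k}\,A^\e_{ik}$, which degenerate like those of Maxwell--Stefan. Pressure diffusion is included, since $a$ depends on $z$.

\head{The scaling.} The numbers $\lambda>0$ and $\sigma,\zeta\geq0$ depend on $\e$. As $\e\to0$ we require
\begin{align}\label{scaling}
\alpha:=\frac{\e^2}{\lambda}\,,\qquad\lambda\to0\,,\qquad\frac{\alpha^2}{\e^2}=\frac{\e^2}{\lambda^2}\to\chi\in[0,\infty[\,,\qquad\sigma\to0\,,\qquad\zeta\leq\frac1\lambda\,.
\end{align}
The compressibility is of order $\e^2$. Thermal expansion and excess volume are of order $\alpha$, so gravity of size $1/\alpha$ produces a buoyancy of order one. The hydrostatic compression is of order $\lambda$, and it must vanish if the density is to become constant. For bounded $c_p$, the inequality \eqref{mueller} means $\alpha\lesssim\e$. Hence \eqref{scaling} covers the whole admissible range $\e^2\ll\alpha\lesssim\e$.

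The relation between expansion and compressibility chosen in \cite{BDD} is the borderline $\chi>0$. For water, the two sides of \eqref{mueller} computed there have the ratio $37/5618$, so the case $\chi=0$ is also a realistic idealization.

\head{Assumptions on the material.}
\begin{enumerate}[(a)]
\item As functions of $(\ln T,y,z)\in\R\times\R^N\times\R$, the $g^\e$ are bounded in $C^3$ and converge in $C^3_{\rm loc}$ to some $g$. There is a fixed $Z$ with $\partial_zg^\e=0$ for $|z|\geq Z$. The limits of $\Psi^\e,s^\e,u^\e$ are denoted by $\Psi,s,u$.
\item The heat capacity satisfies $\partial_Tu^\e\geq c_0>0$.
\item The function
\begin{align}\label{F}
F(x,T,y,r):=\tfrac12r^2+\Psi\big(T,y,\Phi(x)+\sqrt\chi\,r\big)
\end{align}
is strictly convex in $(y,r)\in\Sigma\times\R$. Its Hessian in these variables is positive definite where all $y_i>0$.
\item $\eta,\kappa\in C^1([0,\infty[)$ satisfy $\eta\approx1+T$, $|\eta'|\lesssim1$ and $\kappa\approx1+T^3$.
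\item The matrices $A^\e(T,y,z)$ are continuous and symmetric, and they converge locally uniformly to some $A$. Moreover $A^\e\sqrt a=0$, and $Y\cdot A^\e Y\approx|Y|^2$ for $Y\perp\sqrt a$.
\end{enumerate}
Conditions (b) and (c) express thermodynamic stability. The growth conditions only restrict the behavior at extreme states; for instance, $\eta$ may decrease on any bounded range of temperatures. We note that $a_i\approx y_i$, $u^\e\approx T$, and that $s^\e-c_\upsilon\ln T$ is bounded. Splitting off the component along $\sqrt a$, we get from (e) that
\begin{align}\label{coerc}
|Y|^2\lesssim Y\cdot A^\e Y+\Big|\sum_iM_i\sqrt{a_i}\,Y_i\Big|^2\qquad\text{for all }Y\,.
\end{align}
For $Y=X$ the last sum is $\nabla\sum_ia_i=0$.

\head{Weak solutions.} The elastic rest state $\vr^s=(1+(\gamma-1)\lambda\Phi)^{1/(\gamma-1)}$ solves $\nabla H'(\vr^s)=\lambda\nabla\Phi$. We put
\begin{align*}
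r=\frac{\vr-\vr^s}{\e}\,,\qquad U=\frac{H(\vr)-H(\vr^s)-H'(\vr^s)(\vr-\vr^s)}{\e^2}\,.
\end{align*}
The following notion is that of \cite{FN}.

\begin{defin}\label{weak}
A weak solution of \eqref{bal} consists of $0\leq\vr\in L^\infty L^\gamma$, $v\in L^2H^1_0$, $T>0$ and $y\in\Sigma$ with $\ln T$, $T^{3/2}$, $\sqrt{a_i}\in L^2H^1$ and $p\in L^q(Q)$ for some $q>1$, such that:
\begin{enumerate}[(1)]
\item The partial mass balances hold, with their initial data, for test functions in $C^1_c([0,t_*[\times\ov\Omega)$. The momentum balance holds for test functions in $C^1_c([0,t_*[\times\Omega)$.
\item For smooth $\Gamma$ with $\Gamma(0)=0$ and $\Gamma'$ of compact support, and with $\vr,v$ extended by zero, $\partial_t\Gamma(\vr)+\divv(\Gamma(\vr)v)+(\vr\Gamma'(\vr)-\Gamma(\vr))\divv v=0$ in $]0,t_*[\times\R^3$.
\item For $0\leq\varphi\in C^1_c([0,t_*[\times\ov\Omega)$,
\begin{align}\label{entropy}
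\int_Q\big(\vr\st(\partial_t\varphi+v\cdot\nabla\varphi)+j\cdot\nabla\varphi+\xi\varphi\big)+\int_\Omega(\vr\st)^0\,\varphi(0)\leq0\,.
\end{align}
\item With $E_\e$ the value of the integral for the initial data,
\begin{align}\label{energy}
\int_\Omega\big(\tfrac12\vr|v|^2+U+\vr u^\e+\sigma T^4\big)(t)=E_\e\qquad\text{for almost all }t\,.
\end{align}
\end{enumerate}
\end{defin}
Since mass is conserved, \eqref{energy} is the conservation of the total energy, gravity included.

\section{The limit equations}

With $F$ from \eqref{F} we define
\begin{align*}
\Pi:=\partial_rF=r+\sqrt\chi\,\partial_z\Psi\,,\qquad f:=\nabla_xF=\partial_z\Psi\,\nabla\Phi\,.
\end{align*}
The limit system for $(v,T,y,r)$ reads
\begin{align}\begin{split}\label{limit}
&\divv v=0\,,\qquad\partial_tv+\divv(v\otimes v)+\nabla\pi=\divv S-f\,,\\
&\partial_ty_i+\divv(y_iv+J_i)=0\,,\qquad\partial_ts+\divv(sv+j)=\xi\,,\\
&\nabla\Pi=0\,,\qquad\langle r\rangle=0\,.
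\end{split}\end{align}
The boundary conditions are unchanged. The fluxes and $\xi$ are built as before from $\Psi$ and $A$, with $z=\Phi+\sqrt\chi\,r$. For $\chi=0$ the last line means $r=0$ and $z=\Phi$. The limit is then an incompressible fluid whose free energy depends on the depth. For $\chi>0$ the last line is a nonlocal relation between $r$, $T$ and $y$.

\begin{defin}\label{weaklimit}
A weak solution of \eqref{limit} with data $(v^0,y^0,s^0,E^0)$ consists of a solenoidal $v\in L^2H^1_0$, of $T>0$ and $y\in\Sigma$ with $\ln T$, $T^{3/2}$, $\sqrt{a_i}\in L^2H^1$, and of $r\in L^\infty L^2$ obeying the last line of \eqref{limit}. The balances of mass and momentum and the entropy inequality hold as in Definition \ref{weak}, with $\vr=1$ and with solenoidal test functions for the momentum. Finally,
\begin{align}\label{energylimit}
\int_\Omega\big(\tfrac12|v|^2+\tfrac12r^2+u\big)(t)\leq E^0\qquad\text{for almost all }t\,.
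\end{align}
\end{defin}
For \eqref{EB}, the same combination of an entropy and an energy inequality is used in \cite{ABL}.

\subsubsection*{Main findings and structure of the paper}
\begin{itemize}
\item The system \eqref{limit} is the limit of \eqref{bal} in the whole range \eqref{scaling}. For $\chi=0$ the convergence is global in time and needs neither small nor prepared data.
\item The limit volume is constant, as the theorems of \cite{BDD} demand. Yet the force $f$ retains a general nonlinear dependence on temperature and composition. Thus neither of the two restrictions found there carries over to the buoyancy.
\item At the borderline $\chi>0$, a closed container produces a nonlocal term that is absent from the formal system of \cite{BDD}.
\end{itemize}
Section \ref{examples} gives examples and Section \ref{results} the precise statements. The proofs occupy Sections \ref{bounds}--\ref{proofs} and the appendix.

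\section{Two examples}\label{examples}

\subsection{Linear thermal expansion}
Let $N=1$ and $\chi=0$, and let $g=g(z)$ be equal to $z$ near the range of $\Phi$. Then $f=T\nabla\Phi$ and $s=c_\upsilon\ln T-\Phi+{\rm const}$, so \eqref{limit} is exactly \eqref{EB}. For $\Phi=0$ it is the incompressible Navier--Stokes--Fourier system with viscous heating.

Next let $g=z$ on a large compact set of values $(\ln T,z)$, with a slow cut-off outside. The assumptions hold for small $\chi>0$. As long as the solution stays in that set, $z=\Phi-\chi(T-\langle T\rangle)$, and the heat equation becomes
\begin{align*}
(c_\upsilon+\chi T)(\partial_tT+v\cdot\nabla T)-\chi\,T\,\frac{d}{dt}\langle T\rangle-\divv(\kappa\nabla T)=S:\nabla v+T\,v\cdot\nabla\Phi\,.
\end{align*}
Here $c_\upsilon+\chi T$ is the heat capacity at constant pressure. The nonlocal term is the piston effect \cite{OHF}: a heated part of the liquid expands and compresses the rest. Its counterpart for infinitesimal temperature variations was found in \cite{BFO}.

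\subsection{A nonlinear excess volume}
Let $\chi=0$ and $Tg=z\,\upsilon_1(T,y)$ on a compact range of $(\ln T,z)$. At fixed pressure the specific volume then varies like $\alpha\,\upsilon_1(T,y)$, and $f=\upsilon_1\nabla\Phi$. In that range, (b) and (c) ask that
\begin{align*}
c_\upsilon>T\,\Phi\,\partial_T^2\upsilon_1\,,\qquad y\mapsto T\sum_i\frac{y_i}{M_i}\ln y_i+\Phi\,\upsilon_1(T,y)\ \text{ be strongly convex}.
\end{align*}
These are the finite pressure thresholds of \cite{GMR} and \cite{BDD}, evaluated at the hydrostatic pressure $\Phi/\alpha$. Every smooth $\upsilon_1$ is admissible after multiplication by a small constant. In particular, a density maximum in $T$ and a contraction upon mixing are allowed.

\section{The convergence results}\label{results}

We make one assumption on the initial data.
\begin{enumerate}[(a)]\setcounter{enumi}{5}
\item $\int_\Omega\vr^0_\e=\int_\Omega\vr^s$, $T^0_\e\approx1$ and $E_\e\to E^0<\infty$. Moreover $\vr^0_\e v^0_\e\rightharpoonup v^0$ in $L^1(\Omega)$, and $(T^0_\e,y^0_\e,z^0_\e)\to(T^0,y^0,z^0)$ in measure. We put $s^0=s(T^0,y^0,z^0)$.
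\end{enumerate}
Sound waves with energy of order one are allowed. Their fate depends on the following condition from \cite{DGLM}:
\begin{align}\tag{H}\label{H}
\phi\in H^1_0(\Omega)^3,\quad\tau\in\R\setminus\{0\},\quad\nabla\divv\phi+\tau^2\phi=0\quad\Longrightarrow\quad\phi=0\,.
\end{align}
It holds whenever $\partial\Omega$ contains a flat piece. Indeed, if that piece lies in $\{x_3=0\}$, unique continuation gives $\divv\phi=c\cos(\tau x_3)$, and then $\phi$ vanishes on $\partial\Omega$ only if $c=0$.

\begin{thm}[Global convergence]\label{main1}
Assume \eqref{scaling} and {\rm (a)--(f)}, and suppose that $\chi=0$ or $\zeta\to\infty$. Let $(\vr_\e,v_\e,T_\e,y_\e)$ be any weak solutions of \eqref{bal}. Then, along a subsequence,
\begin{gather*}
\vr_\e\to1\ \text{ in }L^\infty L^\gamma,\qquad v_\e\rightharpoonup v\ \text{ in }L^2H^1_0\,,\qquad T_\e\to T\ \text{ in }L^3(Q)\,,\\
(y_\e,z_\e)\to(y,\Phi+\sqrt\chi\,r)\ \text{ in }L^1(Q)\,,
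\end{gather*}
where $(v,T,y,r)$ is a weak solution of \eqref{limit} with data $(v^0,y^0,s^0,E^0)$.

If $\zeta\to\infty$, or if $\chi=0$ and \eqref{H} holds, then also $v_\e\to v$ in $L^2(Q)$, and \eqref{energylimit} is an equality.
\end{thm}

The number $E^0$ includes the energy of the initial sound waves. The last assertion shows that this contribution cannot be omitted in general.

The second theorem needs no divergence of the bulk viscosity. It therefore covers the borderline with fixed transport coefficients.

\begin{thm}[Convergence to classical solutions]\label{main2}
Assume \eqref{scaling} and {\rm (a)--(f)}. Let $\Phi\in C^2(\ov\Omega)$, and let $A$ be of class $C^1$ where all $y_i>0$. Suppose that $(\hat v,\hat T,\hat y,\hat r)\in C^2(\ov Q)$ solves \eqref{limit} and the boundary conditions, with $\hat T>0$ and $\hat y_i>0$ in $\ov Q$. Let the data be well prepared, that is,
\begin{align*}
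(v^0,T^0,y^0,z^0)=(\hat v,\hat T,\hat y,\Phi+\sqrt\chi\,\hat r)|_{t=0}\,,\qquad
E^0=\int_\Omega\big(\tfrac12|\hat v|^2+\tfrac12\hat r^2+\hat u\big)|_{t=0}\,.
\end{align*}
Then every family of weak solutions of \eqref{bal} satisfies $v_\e\to\hat v$ in $L^2(Q)$, $T_\e\to\hat T$ in $L^3(Q)$ and $(y_\e,r_\e)\to(\hat y,\hat r)$ in $L^1(Q)$.
\end{thm}

For one component, every limit law with $\chi=0$ is realized by stable materials that possess global weak solutions.

\begin{prop}\label{exist}
Let $N=1$, $\gamma=5/3$, $R=2c_\upsilon/3$ and $\sigma>0$, and let $\Omega$ be of class $C^{2,\nu}$. Assume \eqref{scaling} and {\rm (d)}, and let $g$ satisfy {\rm (a)--(c)} as a constant family. If $\chi>0$, assume that $g$ has compact support in $(\ln T,z)$. Then there are $g^\e$ satisfying {\rm (a)--(c)} and leading to the same system \eqref{limit} as $g$, with the following property. For small $\e$, the material \eqref{psi} is thermodynamically stable at all states, and \eqref{bal} has a weak solution for all data as in {\rm (f)}.
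\end{prop}

In particular, \eqref{EB} is a limit of compressible flows, for large data and for all times.

Let us state what is not proved. For $N\geq2$ we know of no existence theorem that covers Definition \ref{weak} (see \cite{seq} for weak sequential stability of a related model), so for mixtures the theorems presuppose the weak solutions. For $\chi>0$ and bounded $\zeta$ we have no convergence beyond the classical lifespan. The walls are insulated. Finally, the dissipation number is kept fixed, whereas the formal system of \cite{BDD} also neglects the two heating terms in \eqref{EB}.

\section{Uniform bounds and reformulation}\label{bounds}

From now on we drop the index $\e$ from the solutions and pass to subsequences without notice. We take $\e$ so small that $1\leq\vr^s\leq3/2$ and $Z\lambda\leq1/2$. Let $m=\vr v$ and $G=\{1/2\leq\vr\leq2\}$, with time sections $G_t$. Note that $\partial_z\Psi^\e=0$ outside $G$ and $|\partial_z\Psi^\e|\lesssim T$.

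\begin{lemma}\label{apriori}
The following bounds are uniform in $\e$:
\begin{gather}
\vr|v|^2,\ U,\ \vr T,\ \vr\ln T,\ \sigma T^4\ \text{ in }L^\infty L^1,\label{b1}\\
v,\ \ln T,\ T^{3/2},\ \sqrt{a_i}\ \text{ in }L^2H^1,\qquad\sqrt\zeta\divv v\ \text{ in }L^2(Q),\qquad\xi\ \text{ in }L^1(Q),\label{b2}\\
r\,1_G\ \text{ in }L^\infty L^2,\qquad\e^{-2}(1+\vr^\gamma)\,1_{G^c},\ \ \e^{-1}r\,1_{G^c}\ \text{ in }L^\infty L^1.\label{b3}
\end{gather}
The families $T^3$, $|v|^2$, $r$ and $j$ are equi-integrable, and $\sigma T^4\to0$ in $L^1(Q)$.
\end{lemma}

\begin{proof}
All terms in \eqref{energy} are nonnegative. This gives \eqref{b1} except for $\vr\ln T$. It also gives \eqref{b3}, since $U\approx r^2$ on $G$ and $U\approx\e^{-2}(1+\vr^\gamma)$ on $G^c$. Next,
\begin{align*}
\vr\st\leq C(1+\vr+\vr T+\sigma T^4)-c_\upsilon\vr|\ln T|\,,
\end{align*}
and the initial entropy is bounded. So \eqref{entropy} with $\varphi=\varphi(t)$ bounds $\vr\ln T$ and $\xi$. By (d) and \eqref{coerc},
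\begin{align*}
\xi\gtrsim|\D v|^2+\zeta|\divv v|^2+|\nabla\ln T|^2+|\nabla T^{3/2}|^2+|\nabla\sqrt a|^2\,.
\end{align*}
Now \eqref{b2} follows from Korn's and Poincar\'e's inequalities, because $\int_{G_t}(T+|\ln T|)\lesssim1$ and $|\Omega\setminus G_t|\lesssim\e^2$.

In particular $T$ is bounded in $L^3L^9$. By interpolation with \eqref{b1}, $T1_G$ is bounded in $L^{11/3}(Q)$ and $v1_G$ in $L^{10/3}(Q)$. On the complement, H\"older's inequality gives $\int_{G^c}(T^3+|v|^2)\lesssim\e^{4/3}$. Thus $T^3$ and $|v|^2$ are equi-integrable. So is $j$, because $|j|\lesssim(1+T^{3/2})\sqrt\xi$, and so is $r$ by \eqref{b3}. Finally, $\int_\Omega\sigma T^4\leq\sigma^{3/4}\|\sigma T^4\|_1^{1/4}\|T\|_4^3$.
\end{proof}

Consequently $\vr\to1$ in $L^\infty L^\gamma$, and H\"older's inequality yields the uniform bounds
\begin{align}\begin{split}\label{b4}
&m\ \text{ in }L^\infty L^{5/4},\qquad m\otimes v\ \text{ in }L^1L^{15/14},\qquad\vr T\ \text{ in }L^3L^{45/32},\\
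&S^\circ,\ \sqrt\zeta\,\eta\divv v\ \text{ in }L^{6/5}L^{18/11}.
\end{split}\end{align}
It also shows that $m-v\to0$ in $L^2L^{5/4}$ and $(m-v)\otimes v\to0$ in $L^1(Q)$.

\head{The Young measure.} Let $\nu=\nu_{t,x}$ be a Young measure generated by $(v,T,y,r)$. A bar denotes integration with respect to $\nu$; for equi-integrable quantities this is the weak limit. Almost everywhere, $r^2$, $T^3$ and $(\ln T)^2$ are $\nu$-integrable. Since $z=(\vr^s-1)/\lambda+(\e/\lambda)\,r$, we have
\begin{align*}
z-(\Phi+\sqrt\chi\,r)\to0\quad\text{in }L^1(Q)\,.
\end{align*}
Below, $s,u,\Psi,F,\Pi,f$ are the limit functions evaluated along the solutions, at $\Phi+\sqrt\chi\,r$ in place of $z$. The actual $a^\e$, $A^\e$ differ from the limit functions by bounded quantities that tend to zero in measure. The same is true of $s^\e-s$. Since $\vr\ln\vr$ and $\sigma T^3$ tend to zero in $L^\infty L^{6/5}$, we obtain
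\begin{align}\label{replace}
\vr\st-s\to0\,,\qquad\vr\st v-sv\to0\,,\qquad\vr u^\e-u\to0\qquad\text{in }L^1(Q)\,.
\end{align}
The families $s$, $sv$ and $u$ are equi-integrable.

\head{The momentum balance.} The equation for $\vr^s$ implies
\begin{align*}
\e^{-2}\big(\nabla\vr^\gamma/\gamma-\lambda\vr\nabla\Phi\big)=\e^{-1}\vr^s\,\nabla\big(H''(\vr^s)\,r\big)+(\gamma-1)\nabla U\,.
\end{align*}
As in the anelastic limit \cite{masmoudi}, we divide the momentum balance by $\vr^s$. For $w:=m/\vr^s$ this gives
\begin{gather}
\partial_tw+\divv\frac{m\otimes v-S^\circ}{\vr^s}+\nabla\Big(\frac{H''(\vr^s)\,r}{\e}+\frac{P}{\vr^s}\Big)=(m\otimes v-S^\circ+P\boldsymbol 1)\,\nabla\frac1{\vr^s}\,,\label{M}\\
P:=(\gamma-1)U+R\vr T+\frac\sigma3T^4+\frac{\vr^2}{\lambda}\partial_z\Psi^\e-\zeta\eta\divv v\,.\nonumber
\end{gather}
By \eqref{b1}, \eqref{b4} and $\lambda\sqrt\zeta\to0$, we have $\lambda P-\partial_z\Psi\to0$ in $L^1(Q)$. Moreover $\nabla(1/\vr^s)=-\lambda(\vr^s)^{-\gamma}\nabla\Phi$. Hence
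\begin{align}\label{buoy}
\text{the right-hand side of \eqref{M} equals }-f+o(1)\text{ in }L^1(Q)\,.
\end{align}
The buoyancy is thus the product of the large thermal pressure and the small stratification.

The continuity equation and $\e$ times \eqref{M} read
\begin{align}\label{acoustic}
\e\,\partial_tr+\divv m=0\,,\qquad\e\,\partial_tw+\nabla\Pi=\divv o(1)+o(1)\,,
\end{align}
where the errors tend to zero in $L^1(Q)$. In the limit,
\begin{align}\label{constraints}
\divv\bar v=0\,,\qquad\nabla\ov\Pi=0\,,\qquad\langle\bar r\rangle=0\,.
\end{align}

Let $\PP$ be the Helmholtz projection in $L^2(\Omega)$ and $\PP^\perp={\rm id}-\PP$. For solenoidal $\phi\in C_c^\infty(\Omega)$, \eqref{M} and \eqref{buoy} bound $\int_\Omega w\cdot\phi$ in $W^{1,1}(0,t_*)$. Hence $\int_\Omega v\cdot\phi$ converges in $L^2(0,t_*)$. Together with the bound in $L^2H^1_0$, this shows that
\begin{align}\label{Pv}
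\PP v\to\bar v\quad\text{in }L^2(Q)\,.
\end{align}

\section{Compactness of temperature and composition}

The balances control the time derivatives of $s$ and $y$, while the entropy production controls the gradients of $T$ and $a$. Neither controls $r$. The next lemma reduces all oscillations to a single covariance. Its first step is a compensated compactness argument of the kind used for the temperature in \cite[Chapter 3]{FN}.

\begin{lemma}\label{cov}
For almost all $(t,x)$ we have $\ov{r\Pi}\geq\bar r\,\ov\Pi$, with equality only if $(T,y,r)$ is $\nu_{t,x}$-almost surely constant. If $\chi=0$, then $(T,y)$ is $\nu_{t,x}$-almost surely constant in any case.
\end{lemma}

\begin{proof}
Let $h$ be $\vr y_i$ or $\vr\st$. It is equi-integrable. By Definition \ref{weak}, $\partial_th$ is the divergence of a field bounded in $L^1(Q)$ plus a nonnegative measure, whose mass is then locally bounded. So, for fixed $\delta$, the spatial mollification $h^\delta$ is bounded in $BV_{\rm loc}(Q)$ and converges in $L^1_{\rm loc}(Q)$.

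Let $\omega=\varphi(t,x)\,\vartheta(\ln T,\sqrt a)$ with smooth, compactly supported $\varphi$ and $\vartheta$. It is bounded in $L^\infty(Q)\cap L^2H^1$. In the identity
\begin{align*}
\int_Qh\,\omega=\int_Qh^\delta\omega+\int_Qh\,(\omega-\omega^\delta)
\end{align*}
the last term therefore tends to zero with $\delta$, uniformly in $\e$. Letting $\e\to0$ and then $\delta\to0$, we get $\ov{y\,\vartheta}=\bar y\,\bar\vartheta$ and $\ov{s\,\vartheta}=\bar s\,\bar\vartheta$. We use a countable dense family of $\vartheta$. It follows that, under $\nu_{t,x}$, the conditional expectations of $y$ and $s$ given $(T,a)$ are the constants $\bar y$ and $\bar s$.

Taking conditional expectations in $a_i\approx y_i$, we see that $a_i\approx\bar y_i\approx y_i$ almost surely. Thus $y$ lies in the relative interior of the face of $\Sigma$ with index set $I=\{i:\bar y_i>0\}$, and $q_i$ is bounded for $i\in I$. The function $F$ is strictly concave in $T$ and strictly convex in $(y,r)$. For two different states on this face we add the four tangent inequalities that compare them with $(T,y',r')$ and $(T',y,r)$. The result is
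\begin{align}\label{mono}
(s-s')(T-T')+\sum_{i\in I}(Tq_i-T'q_i')(y_i-y_i')+(\Pi-\Pi')(r-r')>0\,.
\end{align}
We integrate with respect to $\nu_{t,x}\otimes\nu_{t,x}$. The first two terms give zero, because $T$ and $Tq_i$ are functions of $(T,a)$. The third gives $2(\ov{r\Pi}-\bar r\,\ov\Pi)$. This proves the first claim. If $\chi=0$, the first two terms do not involve $r$, and \eqref{mono} with $r=r'$ shows that their sum is positive for $(T,y)\neq(T',y')$. This proves the second claim.
\end{proof}

\section{The acoustic waves}

We first show that for $\chi=0$ sound does not act on the incompressible flow. The argument is the local method of Lions and Masmoudi \cite{LM}.

\begin{lemma}\label{local}
If $\chi=0$, then $\int_Qv\otimes v:\nabla\phi\to\int_Q\bar v\otimes\bar v:\nabla\phi$ for all solenoidal $\phi\in C^\infty_c([0,t_*[\times\Omega)$.
\end{lemma}

\begin{proof}
As $|v|^2$ is equi-integrable, we may assume $\phi\in C_c^\infty(Q)$. By \eqref{Pv} it suffices to show $\int_Qn\otimes n:\nabla\phi\to0$ for $n=\PP^\perp v$. By \eqref{b2} and \eqref{Pv}, we may replace $n=v-\PP v$ by its spatial mollification $n^\delta$, with $\delta$ small and fixed. On the support of $\phi$, the field $n^\delta$ is a gradient and $\divv v^\delta\rightharpoonup0$. Up to errors that vanish in $L^2$, we have $n^\delta=w^\delta-\bar v^\delta$ and $\divv v^\delta=\divv m^\delta$. Using \eqref{acoustic} with $\Pi=r$, and the boundedness of $r^\delta$ and $w^\delta$, we find
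\begin{align*}
\int_Qn^\delta\otimes n^\delta:\nabla\phi&=-\int_Q(n^\delta\cdot\phi)\divv v^\delta=\int_Q(w^\delta\cdot\phi)\,\e\partial_tr^\delta+o(1)\\
&=-\int_Qr^\delta\,\e\partial_tw^\delta\cdot\phi+o(1)=\int_Qr^\delta\nabla r^\delta\cdot\phi+o(1)\,.
\end{align*}
The last integral is zero.
\end{proof}

The damping of sound by no-slip walls was proved in \cite{DGLM} for barotropic fluids by constructing boundary layers. Here a compactness argument suffices.

\begin{lemma}\label{damping}
If $\zeta\to\infty$, or if $\chi=0$ and \eqref{H} holds, then $\PP^\perp v\to0$ in $L^2(Q)$.
\end{lemma}

\begin{proof}
Since $\|\PP^\perp v\|_2\lesssim\|\divv v\|_2$, the case $\zeta\to\infty$ follows from \eqref{b2}. So let $\zeta$ be bounded, $\chi=0$, and assume \eqref{H}. For each $\delta>0$ there is $C_\delta$ with
\begin{align}\label{ehrling}
\|\PP^\perp\phi\|_2\leq\delta\|\phi\|_{H^1}+\frac{C_\delta}{1+\tau^2}\,\|\nabla\divv\phi+\tau^2\phi\|_{H^{-4}}\quad\text{for all }\phi\in H^1_0,\ \tau\in\R\,.
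\end{align}
Otherwise we find $\tau_k\to\tau\in[-\infty,\infty]$ and $\phi_k\rightharpoonup\phi$ in $H^1_0$ with $\|\PP^\perp\phi\|_2=1$, such that $\|\nabla\divv\phi_k+\tau_k^2\phi_k\|_{H^{-4}}/(1+\tau_k^2)\to0$. If $|\tau|=\infty$, then $\phi=0$. If $\tau=0$, then $\divv\phi$ is constant, hence zero. In the remaining case $\phi=0$ by \eqref{H}. Each alternative is a contradiction.

Let $\varphi\in C_c^\infty(]0,t_*[)$. The continuity equation and \eqref{M} give
\begin{align*}
\e\partial_t(\varphi r)+\divv(\varphi v)=h_1\,,\qquad\e\partial_t(\varphi v)+\nabla(\varphi r)=\e\partial_th_2+h_3+\e h_4\,,
\end{align*}
where $h_1=\varphi\divv(v-m)+\e\varphi'r$, $h_2=\varphi(v-w)$ and
\begin{align*}
h_3=\e\varphi'w-\varphi\,\nabla\big((H''(\vr^s)-1)\,r+\e\,(P+\zeta\eta\divv v)/\vr^s\big)\,.
\end{align*}
The term $h_4$ collects the convective and viscous terms and the right-hand side of \eqref{M}. As $L^1\subset H^{-2}$ and $\e/\lambda\to0$, the terms $h_1,h_2,h_3$ tend to zero in $L^2(\R;H^{-3})$, and $h_4$ is bounded in $L^1(\R;H^{-3})$. We take the Fourier transform in time, denoted by a tilde, with dual variable $\tau/\e$. Eliminating $r$ leads to
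\begin{align*}
(\nabla\divv+\tau^2)\,\widetilde{\varphi v}=\nabla\tilde h_1+\tau^2\tilde h_2-i\tau\tilde h_3-i\e\tau\tilde h_4\,.
\end{align*}
We insert this into \eqref{ehrling} and apply Plancherel's theorem. Since $\tilde h_4$ is bounded, its contribution is $O(C_\delta\sqrt\e)$. Hence $\limsup\|\varphi\PP^\perp v\|_{L^2(Q)}\lesssim\delta$. As $\delta$ and $\varphi$ are arbitrary and $|v|^2$ is equi-integrable, the claim follows.
\end{proof}

The next lemma is an equipartition principle. If sound has no kinetic energy, it has no potential energy either, even when the acoustic equations are nonlinear.

\begin{lemma}\label{equi}
If $\PP^\perp v\to0$ in $L^2(Q)$, then $\nu_{t,x}$ is a Dirac measure almost everywhere, and $U\to\bar r^2/2$ in $L^1(Q)$.
\end{lemma}

\begin{proof}
Let $\BB$ be Bogovskii's right inverse of the divergence, composed with the subtraction of the mean. For $1<q<\infty$ it is bounded from $L^q$ to $W^{1,q}_0$ and from $(W^{1,q'})^*$ to $L^q$ (see \cite[Section 10.5]{FN}). Choose a smooth nondecreasing $\Gamma$ with $\Gamma(\vr)=\vr$ on $[0,2]$ and $\Gamma$ constant on $[3,\infty[$. Put $\beta=\Gamma(\vr)-\vr^s$. By \eqref{b3} and $\langle\vr-\vr^s\rangle=0$,
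\begin{align*}
\|\beta\|_{L^\infty L^q}\lesssim\e^{2/q}\quad(2\leq q\leq\infty)\,,\qquad|\langle\beta\rangle|\lesssim\e^2\,.
\end{align*}
Let $0\leq\varphi\in C_c^\infty(]0,t_*[)$. We test the momentum balance with $B=\varphi\,\BB\beta$, which is admissible as in the usual pressure estimate \cite[Section 2.2.5]{FN}. With $\tilde p=p-(\vr^s)^\gamma/(\gamma\e^2)-\zeta\eta\divv v$ we get
\begin{align}\label{bog}
\int_Q\varphi\,\tilde p\,(\beta-\langle\beta\rangle)=-\int_Q\Big(m\cdot\partial_tB+(m\otimes v-S^\circ):\nabla B+\frac\lambda\e\,r\,\nabla\Phi\cdot B\Big)\,.
\end{align}

We claim that the right-hand side tends to zero. For the middle term this follows from \eqref{b4}. The last term is $O(\lambda)$ by \eqref{b3}, because $\|B\|_2\lesssim\e$ and $\|B\|_\infty\lesssim1$. For the first term it suffices to show $\partial_tB\to0$ in $L^2L^5$. The renormalized continuity equation gives
\begin{align*}
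-\partial_t\BB\beta=\BB\divv v+\BB\divv\big((\Gamma-1)v\big)+\BB\big((\vr\Gamma'-\Gamma)\divv v\big)\,.
\end{align*}
Here $\BB\divv v$ is bounded in $L^2L^6$, and $\|\BB\divv v\|_2\lesssim\|\PP^\perp v\|_2$. The factors $\Gamma-1$ and $\vr\Gamma'-\Gamma$ tend to zero in $L^\infty L^q$ for all $q<\infty$, and $W^{1,15/8}\subset L^5$. This proves the claim.

On the left of \eqref{bog}, the mean $\langle\beta\rangle$ is negligible because $\|\tilde p\|_{L^1(Q)}\lesssim1/\e$. The terms $R\vr T\beta$ and $\sigma T^4\beta$ tend to zero in $L^1(Q)$. By \eqref{b4}, the bulk viscosity contributes $O(\sqrt\zeta\,\e^{7/9})$, which vanishes since $\zeta\lesssim1/\e$. On $G$ we have $\beta=\e r$, and $T\,r1_G$ is bounded in $L^{6/5}(Q)$. Therefore
\begin{align*}
\int_Q\varphi\,V\to-\int_Q\varphi\,\sqrt\chi\;\ov{r\,\partial_z\Psi}\,,\qquad\text{where}\quad V:=\frac{\vr^\gamma-(\vr^s)^\gamma}{\gamma\e^2}\,\beta\approx U\,.
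\end{align*}
On each set $\{|r|\leq n\}$ we have $V-r^2\to0$ and $U-r^2/2\to0$ uniformly. Let $\vartheta\in C_c(\R;[0,1])$ be equal to one on $[-1,1]$. Then
\begin{align*}
0\leq\lim_{n\to\infty}\lim_{\e\to0}\int_Q\varphi\,V\big(1-\vartheta(r/n)\big)=-\int_Q\varphi\,\ov{r\Pi}=-\int_Q\varphi\,\big(\ov{r\Pi}-\bar r\,\ov\Pi\big)\leq0\,.
\end{align*}
The last equality uses \eqref{constraints}, and the last inequality is Lemma \ref{cov}. So equality holds throughout. By Lemma \ref{cov} and \eqref{Pv}, $\nu$ is a Dirac measure, and $\varphi U$ is equi-integrable. Since $U$ is bounded in $L^\infty L^1$, the cut-off $\varphi$ can be removed.
\end{proof}

\section{The Boussinesq limits}\label{proofs}

\subsection{Proof of Theorem \ref{main1}}

We claim that $(T,y,z)\to(\bar T,\bar y,\Phi+\sqrt\chi\,\bar r)$ in measure, and that the convective term converges against solenoidal test functions. For $\chi=0$ this follows from Lemmas \ref{cov} and \ref{local}, and $\bar r=0$ by \eqref{constraints}. For $\zeta\to\infty$ it follows from Lemmas \ref{damping} and \ref{equi}. By equi-integrability, $T\to\bar T$ in $L^3(Q)$ and $(y,z)$ converges in $L^1(Q)$. The relations \eqref{constraints} now give $\divv\bar v=0$ and the last line of \eqref{limit}.

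The gradients of $v$, $\ln T$, $T^{3/2}$ and $\sqrt a$ converge weakly in $L^2(Q)$ to the gradients of the corresponding limits. Each of $S^\circ$, $J_i$ and $j$ is a combination of these gradients, with coefficients that are continuous in $(T,y,z)$ and bounded by $C(1+T^{3/2})$. The coefficients converge strongly in $L^2(Q)$, so the fluxes converge weakly in $L^1(Q)$ to the correct limits. With \eqref{M} and \eqref{buoy} we obtain the balances of mass and momentum.

In \eqref{entropy} we use \eqref{replace}. The product $sv$ converges weakly to the correct limit, since $s$ converges in measure and is bounded in $L^2(Q)$, while $|v|^2$ is equi-integrable. After dropping the bulk viscosity, $\xi$ is a nonnegative quadratic form in the above gradients with coefficients that converge in measure. Hence $\int_Q\xi\varphi$ is lower semicontinuous. All initial terms converge by (f).

We multiply \eqref{energy} by $\varphi(t)\geq0$ and integrate. Fatou's lemma for Young measures and Jensen's inequality yield \eqref{energylimit}. Under the additional hypotheses of the theorem, Lemmas \ref{damping} and \ref{equi} give $v\to\bar v$ in $L^2(Q)$ and $U\to\bar r^2/2$ in $L^1(Q)$. Then every term of \eqref{energy} converges in $L^1(Q)$, and \eqref{energylimit} is an equality.\hfill$\Box$

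\subsection{Proof of Theorem \ref{main2}}

We use the relative energy method of \cite{FNws}; for Maxwell--Stefan diffusion compare \cite{HJT}. A hat denotes evaluation at the classical solution. Let $\hat D=\partial_t+\hat v\cdot\nabla$, $\hat\mu=\hat T\hat q$ and $L=\ln(T/\hat T)$.

\head{Step 1: The relative energy.} We define
\begin{align*}
h&=F+(T-\hat T)s-\hat F-\hat\mu\cdot(y-\hat y)-\hat\Pi\,(r-\hat r)\,,\\
k&=|v-\hat v|^2+(e^L-1-L)+|y-\hat y|^2+\min\{|r-\hat r|,|r-\hat r|^2\}\,.
\end{align*}
The function $h$ is the sum of $\int_{\hat T}^T(1-\hat T/\theta)\,\partial_Tu(\theta)\,d\theta$ and of the Bregman distance of $F(x,\hat T,\cdot)$ between $(y,r)$ and $(\hat y,\hat r)$. By (b) and (c), $k\lesssim|v-\hat v|^2+h$. Moreover $k$ is equi-integrable. Put
\begin{align*}
\mathcal R(t)&=\int_\Omega\ov{\tfrac12|v-\hat v|^2+h}\,,\\
\mathcal R_\e(t)&=E_\e-\int_\Omega\big(w\cdot\hat v-\tfrac12|\hat v|^2+\hat T\vr\st+\vr\,\hat\mu\cdot y+\hat F-\hat\mu\cdot\hat y\big)\,.
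\end{align*}
Recall that $F+Ts=r^2/2+u$, that $\hat\Pi$ depends only on $t$, and that $\langle r-\hat r\rangle=0$. By \eqref{energy}, \eqref{replace} and Fatou's lemma,
\begin{align}\label{lsc}
\int_0^{t_*}\varphi\,\mathcal R\leq\liminf_{\e\to0}\int_0^{t_*}\varphi\,\mathcal R_\e\qquad\text{for bounded }\varphi(t)\geq0\,.
\end{align}
The initial value of $\mathcal R_\e$ tends to zero because the data are well prepared.

\head{Step 2: The evolution.} We test \eqref{M} with $\hat v$, the entropy inequality with $\hat T$, and the mass balances with $\hat\mu_i$. Then we use \eqref{replace}, \eqref{buoy}, the momentum equation for $\hat v$, and the identities
\begin{align*}
\frac{d}{dt}\int_\Omega(\hat F-\hat\mu\cdot\hat y)&=-\int_\Omega(\hat s\,\partial_t\hat T+\hat y\cdot\partial_t\hat\mu)\,,\\
\nabla(\hat F-\hat\mu\cdot\hat y-\hat\Pi\hat r)&=\hat f-\hat s\,\nabla\hat T-\sum_i\hat y_i\nabla\hat\mu_i\,.
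\end{align*}
Below, $o(1)$ denotes a function of $\tau$ that is uniformly bounded and tends to zero pointwise. By \eqref{constraints}, the integral over $]0,\tau[\times\Omega$ of $v$ against a fixed gradient is $o(1)$. So is the integral of $(\Pi-\hat\Pi)\hat D\hat r$, since $\langle\hat D\hat r\rangle=0$. We obtain, for almost all $\tau$,
\begin{align*}
\mathcal R_\e(\tau)&\leq\int_0^\tau\!\!\int_\Omega(\mathcal I+\mathcal J+\mathcal D)+o(1)\,,\\
\mathcal I&=-(s-\hat s)\hat D\hat T-(y-\hat y)\cdot\hat D\hat\mu+(f-\hat f)\cdot\hat v+(\Pi-\hat\Pi)\hat D\hat r\,,\\
\mathcal J&=-(v-\hat v)\cdot\Big((v-\hat v)\cdot\nabla\hat v+(s-\hat s)\nabla\hat T+\sum_i(y_i-\hat y_i)\nabla\hat\mu_i\Big)\,,\\
\mathcal D&=\hat S:\nabla(v-\hat v)+S^\circ:\nabla\hat v-j\cdot\nabla\hat T-\hat T\xi-\sum_iJ_i\cdot\nabla\hat\mu_i\,.
\end{align*}
Since $|s-\hat s|^2\lesssim L^2+k$, we have $|\mathcal J|\lesssim L^2+k$.

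The functions $s$, $f$, $\Pi$ and $\sqrt a$ are of class $C^2$ in $(T,y,r)$ near the classical solution, and they are bounded by $C(1+T+|\ln T|+|r|)$. Hence they differ from their linearizations by $O(k)$. Put $\theta_i=\sqrt{a_i/\hat a_i}$ and $d_i=2(\theta_i-1)/M_i$. The linearization of $Tq-\hat\mu$ equals $(T-\hat T)\hat q+\hat Td$, up to $O(k)$ and an error that vanishes in $L^1(Q)$. We linearize $\mathcal I$ and use $s=-\partial_TF$, $f=\nabla_xF$, $\Pi=\partial_rF$ and the symmetry of the second derivatives of $F$. Up to the same errors,
\begin{align*}
\mathcal I=-(T-\hat T)(\hat D\hat s+\hat q\cdot\hat D\hat y)-\hat T\,d\cdot\hat D\hat y+(r-\hat r)\,\partial_t\hat\Pi\,.
\end{align*}
The last term has zero mean. Furthermore, \eqref{limit} gives
\begin{align*}
\hat T(\hat D\hat s+\hat q\cdot\hat D\hat y)=\hat S:\nabla\hat v+\divv(\hat\kappa\nabla\hat T)\,,\qquad\hat D\hat y_i=-\divv\hat J_i\,.
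\end{align*}
We integrate by parts and add $\mathcal D$. This results in
\begin{align}\label{step2}
\mathcal R_\e(\tau)\leq\int_0^\tau\!\!\int_\Omega\big(\mathcal D_1+\mathcal D_2+\mathcal D_3+C(L^2+k)\big)+o(1)\,,
\end{align}
with
\begin{align*}
\mathcal D_1&=\hat S:\nabla v-e^L\hat S:\nabla\hat v+S^\circ:\nabla\hat v-e^{-L}S:\nabla v\,,\\
\mathcal D_2&=-\hat T\kappa\,|\nabla L|^2-(\kappa-e^L\hat\kappa)\,\nabla\hat T\cdot\nabla L\,,\\
\mathcal D_3&=-\hat T\Big(X\cdot A^\e X+\sum_i(J_i\cdot\nabla\hat q_i+\hat J_i\cdot\nabla d_i)\Big)+\sum_i\big((q_i-\hat q_i)J_i-d_i\hat J_i\big)\cdot\nabla\hat T\,.
\end{align*}

\head{Step 3: The dissipative terms.} Let $\Lambda=L$ for $L\leq0$ and $\Lambda=\frac23(e^{3L/2}-1)$ for $L\geq0$. Then $\Lambda$ is bounded in $L^2H^1$, and by (d)
\begin{align*}
L^2+(T-\hat T)^2+(\kappa-e^L\hat\kappa)^2/\kappa\lesssim\Lambda^2\,,\qquad|\nabla\Lambda|^2\lesssim\kappa|\nabla L|^2\,.
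\end{align*}
With $W=\D v-e^L\D\hat v$, Young's inequality gives
\begin{align*}
\mathcal D_1&\leq-2\eta e^{-L}|W|^2-2(\eta-\hat\eta)\,\D\hat v:W\leq C\Lambda^2\,,\\
\mathcal D_2&\leq-c\,|\nabla\Lambda|^2+C\Lambda^2\,.
\end{align*}
For $\mathcal D_3$, let $Y_i=\sqrt{\hat a_i}\,\nabla d_i$ and $(\theta\hat X)_i=\theta_i\hat X_i$, so that $X=\theta\hat X+Y$. Then
\begin{align*}
\mathcal D_3={}&-\hat T\,Y\cdot A^\e Y+\hat T\,Y\cdot\big(\hat A\hat X-A^\e(\theta\hat X)\big)\\
&-\sum_i\frac{2\sqrt{\hat a_i}}{M_i}\big(\theta_i\ln\theta_i\,(A^\e X)_i-(\theta_i-1)(\hat A\hat X)_i\big)\cdot\nabla\hat T\,.
\end{align*}
The $\theta_i$ are bounded, so $\theta_i\ln\theta_i=\theta_i-1+O((\theta_i-1)^2)$. Also,
\begin{align*}
\sum_iM_i\sqrt{a_i}\,Y_i=-\sum_iM_i\sqrt{\hat a_i}\,(\theta_i^2-1)\hat X_i\,.
\end{align*}
By \eqref{coerc} and Young's inequality, $\mathcal D_3\leq C(\sum_i(\theta_i-1)^2+|A^\e-\hat A|^2)$. This is at most $Ck$, up to an error that vanishes in $L^1(Q)$.

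It remains to absorb $\Lambda^2$. Let $\Lambda_1=(|\Lambda|-1)^+$. Then $\Lambda^2\lesssim\Lambda_1^2+k$ and $\Lambda_1^{2/3}\lesssim k$, while $\int_{G_t}\Lambda_1^{2/3}\lesssim1$ by \eqref{b1}. Interpolation between $L^{2/3}$ and $L^6$ yields
\begin{align*}
\int_{G_t}\Lambda_1^2\leq\delta\|\Lambda\|_{H^1}^2+C_\delta\Big(\int_{G_t}\Lambda_1^{2/3}\Big)^3\leq\delta\|\Lambda\|_{H^1}^2+C_\delta'\int_\Omega k\,.
\end{align*}
In addition, $\int_{G^c}\Lambda^2\lesssim\e^{4/3}$. For small $\delta$, \eqref{step2} thus becomes
\begin{align*}
\mathcal R_\e(\tau)\leq C\int_0^\tau\!\!\int_\Omega k+o(1)\,.
\end{align*}

\head{Step 4: Conclusion.} As $k$ is equi-integrable and $\int_\Omega\bar k\lesssim\mathcal R$, we infer from \eqref{lsc} that $\mathcal R$ is bounded and $\mathcal R(\tau)\leq C\int_0^\tau\mathcal R$. Gronwall's lemma gives $\mathcal R=0$. So $\nu$ is the Dirac measure at $(\hat v,\hat T,\hat y,\hat r)$, for every subsequence. The asserted convergences follow from the equi-integrability in Lemma \ref{apriori}.\hfill$\Box$

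\appendix

\section{Proof of Proposition \ref{exist}}

We use the following case of \cite[Theorem 3.1]{FN}. Let $N=1$ and let $\Omega$ be of class $C^{2,\nu}$. Suppose that pressure and specific internal energy have the form $p_M+\sigma T^4/3$ and $u_M+\sigma T^4/\vr$ with $\sigma>0$, are of class $C^1$, and obey the Gibbs relation. Assume that
\begin{align}\label{FN1}
\partial_\vr p_M>0\,,\qquad0<\partial_Tu_M\leq C\,,\qquad\lim_{T\to0}u_M>0\,,\qquad|\vr\,\partial_\vr u_M|\leq Cu_M\,.
\end{align}
Assume also that there are $0<Z_1<Z_2$ and $P_0\in C^1([0,\infty[)$ with $P_0(0)=0<P_0'(0)$ such that
\begin{align}\label{FN2}
p_M=T^{5/2}P_0(\vr/T^{3/2})=\tfrac23\vr u_M\qquad\text{whenever }\vr/T^{3/2}\notin\,]Z_1,Z_2]\,.
\end{align}
Let the transport coefficients be as in (d), and let the body force be bounded. Then all data with finite energy and integrable entropy generate a global weak solution. It has the properties listed in Definition \ref{weak}; the integrability of $p$ is the pressure estimate of \cite[Section 2.2.5]{FN}.

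If $\chi>0$, we take $g^\e=g$. If $\chi=0$, we take
\begin{align*}
g^\e=\vartheta(z/n)\,\vartheta(\ln T/n_\e)\,g\,,
\end{align*}
where $\vartheta\in C_c^\infty(]-2,2[;[0,1])$ equals one on $[-1,1]$, $n>\max\Phi$ is fixed, and $n_\e\to\infty$ so slowly that $e^{2n_\e}\e^2/\lambda^2\to0$. Then (a) holds, and the limit equals $g$ for $z$ near the range of $\Phi$. Condition (c) is trivial for $N=1$ and $\chi=0$. Up to $O(1/n_\e)$, the heat capacity $\partial_Tu^\e$ is a convex combination of $c_\upsilon$ and of the heat capacity associated with $g$. So (b) holds for small $\e$.

In both cases, the support of $g^\e$ is a compact subset of $\{\vr>0,\,T>0\}$ for small $\e$. Outside of it,
\begin{align*}
p_M=\frac{3\vr^{5/3}}{5\e^2}+R\vr T\,,\qquad u_M=\frac{9\vr^{2/3}}{10\e^2}+\frac32RT\,.
\end{align*}
This gives \eqref{FN2} with $P_0(\varsigma)=3\varsigma^{5/3}/(5\e^2)+R\varsigma$, and $\partial_\vr p_M>0$ there. On the support we have, uniformly,
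\begin{align*}
\e^2\partial_\vr p_M=\vr^{2/3}+\e^2RT+\frac{2\e^2\vr}{\lambda}\,\partial_z\Psi^\e+\frac{\e^2\vr^2}{\lambda^2}\,\partial_z^2\Psi^\e=1+\chi\,\partial_z^2\Psi+o(1)\,.
\end{align*}
By (c), this is positive for small $\e$. The other conditions in \eqref{FN1} follow from $u_M=9\vr^{2/3}/(10\e^2)+u^\e$ together with (a) and (b), with constants that may depend on $\e$. In particular the material is stable, and the cited theorem applies.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{ABL} A.~Abbatiello, M.~Bul\'{\i}\v{c}ek, D.~Lear. On the existence of solutions to generalized Navier--Stokes--Fourier system with dissipative heating. arXiv:2401.17030.
\bibitem{alazard} T.~Alazard. Low Mach number limit of the full Navier--Stokes equations. \emph{Arch. Ration. Mech. Anal.} 180 (2006), 1--73.
\bibitem{BFO} P.~Bella, E.~Feireisl, F.~Oschmann. Rigorous derivation of the Oberbeck--Boussinesq approximation revealing unexpected term. arXiv:2206.14041.
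\bibitem{BD} D.~Bothe, W.~Dreyer. Continuum thermodynamics of chemically reacting fluid mixtures. \emph{Acta Mech.} 226 (2015), 1757--1805.
\bibitem{BDD} D.~Bothe, W.~Dreyer, P.-E.~Druet. Multicomponent incompressible fluids--An asymptotic study. arXiv:2104.08628.
\bibitem{DGLM} B.~Desjardins, E.~Grenier, P.-L.~Lions, N.~Masmoudi. Incompressible limit for solutions of the isentropic Navier--Stokes equations with Dirichlet boundary conditions. \emph{J. Math. Pures Appl.} 78 (1999), 461--471.
\bibitem{druet} P.-E.~Druet. Incompressible limit for a fluid mixture. arXiv:2204.11001.
\bibitem{FF} F.~Fanelli, E.~Feireisl. Thermally driven fluid convection in the incompressible limit regime. arXiv:2310.03881.
\bibitem{FN} E.~Feireisl, A.~Novotn\'y. \emph{Singular Limits in Thermodynamics of Viscous Fluids}. Birkh\"auser, Basel, 2009.
\bibitem{FNws} E.~Feireisl, A.~Novotn\'y. Weak-strong uniqueness property for the full Navier--Stokes--Fourier system. \emph{Arch. Ration. Mech. Anal.} 204 (2012), 683--706.
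\bibitem{GMR} H.~Gouin, A.~Muracchini, T.~Ruggeri. On the M\"uller paradox for thermal-incompressible media. \emph{Contin. Mech. Thermodyn.} 24 (2012), 505--513.
\bibitem{GJJO} X.~Gu, S.~Jiang, Q.~Ju, Y.~Ou. Low Mach number limit of the full Navier--Stokes equations with no-slip boundary conditions and large temperature variations. arXiv:2610.06567.
\bibitem{HJT} X.~Huo, A.~J\"ungel, A.~E.~Tzavaras. Weak-strong uniqueness for Maxwell--Stefan systems. \emph{SIAM J. Math. Anal.} 54 (2022), 3215--3252.
\bibitem{KR} Y.~Kagei, M.~R\r{u}\v{z}i\v{c}ka. The Oberbeck--Boussinesq approximation as a constitutive limit. arXiv:1508.01093.
\bibitem{KRT} Y.~Kagei, M.~R\r{u}\v{z}i\v{c}ka, G.~Th\"ater. Natural convection with dissipative heating. \emph{Comm. Math. Phys.} 214 (2000), 287--313.
\bibitem{LM} P.-L.~Lions, N.~Masmoudi. Une approche locale de la limite incompressible. \emph{C. R. Acad. Sci. Paris S\'er. I} 329 (1999), 387--392.
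\bibitem{masmoudi} N.~Masmoudi. Rigorous derivation of the anelastic approximation. \emph{J. Math. Pures Appl.} 88 (2007), 230--240.
\bibitem{mueller} I.~M\"uller. \emph{Thermodynamics}. Pitman, Boston, 1985.
\bibitem{OHF} A.~Onuki, H.~Hao, R.~A.~Ferrell. Fast adiabatic equilibration in a single-component fluid near the liquid-vapor critical point. \emph{Phys. Rev. A} 41 (1990), 2256--2259.
\bibitem{RRS} K.~R.~Rajagopal, M.~R\r{u}\v{z}i\v{c}ka, A.~R.~Srinivasa. On the Oberbeck--Boussinesq approximation. \emph{Math. Models Methods Appl. Sci.} 6 (1996), 1157--1167.
\bibitem{sun} C.~Sun. Uniform regularity in the low Mach number and inviscid limits for the full Navier--Stokes system in domains with boundaries. arXiv:2204.09799.
\bibitem{young} W.~R.~Young. Dynamic enthalpy, conservative temperature, and the seawater Boussinesq approximation. \emph{J. Phys. Oceanogr.} 40 (2010), 394--400.
\bibitem{seq} Weak sequential stability for a transient compressible fluid model for heat-conducting and chemically reacting mixtures. Preprint, arXiv:2612.32362.
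\end{thebibliography}

\end{document}
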